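# An elementary proof, and the sharp form, of the Henkin–Michel uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Michel stated that a bordered Riemann surface is determined by the Cauchy data of three harmonic functions, provided an associated map embeds the boundary in $\mathbb C^2$. We give a short proof by analytic continuation and the maximum principle, in their class of surfaces with almost smooth boundary. For connected boundary we prove the statement with no extra hypothesis. For disconnected boundary it is false as printed, and the same argument proves it in exactly the cases where it is true.

## 1. Introduction

### The statement

Let $\gamma$ be a smooth compact oriented curve, that is, a finite union of circles. Following [HM1], a Riemann surface $X$, not necessarily connected, has *almost smooth boundary* $\gamma$ if:

- $\overline X=X\cup\gamma$ is a compact metrizable topological surface with boundary $\gamma$, and each of its components meets $\gamma$;
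- outside a closed set $\sigma\subset\gamma$ of length zero, $\overline X$ is a smoothly bordered Riemann surface inducing the given smooth structure and orientation on $\gamma$.

Finite area is also assumed in [HM1]. We do not need it.

A *datum* consists of a smooth map $u=(u_0,u_1,u_2):\gamma\to\mathbb R^3$ and smooth complex 1-forms $\theta_0,\theta_1,\theta_2$ on $\gamma$, with $\theta_0$ nowhere zero, such that
$$f=(\theta_1/\theta_0,\ \theta_2/\theta_0):\gamma\to\mathbb C^2$$
is an embedding.

Let $U=(U_0,U_1,U_2)$ be the harmonic extension of $u$ to $X$. It is continuous on $\overline X$ and smooth on $\overline X\setminus\sigma$. We say that $X$ *carries* the datum if each $\partial U_\ell$ restricts to $\theta_\ell$ on $\gamma\setminus\sigma$, and the pair of meromorphic functions
$$F=(\partial U_1/\partial U_0,\ \partial U_2/\partial U_0)$$
extends continuously to $\gamma$ with boundary value $f$. This is the "restricted DN-datum" of [HM1], since a $(1,0)$-form at a boundary point is determined by its value on the tangent to $\gamma$.

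The datum *determines* $X$ if, for every $X'$ carrying it, there is a homeomorphism $\overline X\to\overline{X'}$ that is biholomorphic on $X$ and is the identity on $\gamma$. The main uniqueness theorem of Henkin and Michel [HM1, Theorem 1] asserts that a datum determines any surface that carries it.

### Earlier work

Lassas and Uhlmann [LU] proved that the full Dirichlet-to-Neumann operator determines a smoothly bordered surface. Belishev [B] gave another proof; see also [CLT] and [S]. Those arguments use infinitely many boundary functions.

The proof in [HM1] for three functions presents $X$ as a normalization of the curve $F(X)\subset\mathbb{CP}^2$. It uses currents, Federer's support theorem, the Harvey–Lawson boundary regularity theorem and the Harvey–Shiffman structure theorem.

Michel [M, §3] records that this proof is valid only under stronger genericity conditions. In [HM2], $F$ is assumed injective outside a finite set, and [HM3] uses more functions. Michel [M, Théorème 9] returns to the original hypotheses, for smooth boundaries. To my knowledge, all these arguments work with the projective image of the surface.

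### What is new

The printed statement needs a correction when $\gamma$ is disconnected.

**Counterexample.** Take disjoint copies of the discs $\{|t|\le2\}$ and $\{|t|\le3\}$. Slit both along the same $g+1$ disjoint segments in $\{|t|<1\}$, and glue them crosswise. The result is a connected surface $X_g$ of genus $g$, with real analytic boundary $\gamma=\{|t|=2\}\cup\{|t|=3\}$, on which $t$ is holomorphic. Put
$$U_\ell=\tfrac{2}{\ell+1}\operatorname{Re}t^{\ell+1},\qquad\text{so that}\qquad \partial U_\ell=t^\ell\,dt .$$
Then $f=(t,t^2)$ embeds $\gamma$, and the surfaces $X_g$, $g\ge0$, all carry the same datum.

Repeated sheets of this kind are the only obstruction. Call $X$ *simple* if there is no biholomorphism $\phi$ between two disjoint nonempty open subsets of $X$ with $U\circ\phi=U$.

**Theorem.** *Let $X$ be a Riemann surface with almost smooth boundary $\gamma$ that carries a datum.*

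**(a)** *If $\gamma$ is connected, the datum determines $X$.*

**(b)** *For arbitrary $\gamma$, the datum determines $X$ if and only if $X$ is simple. If $X$ is not simple, infinitely many pairwise non-homeomorphic surfaces carry the datum.*

Thus we prove [HM1, Theorem 1] for every datum for which it holds. If $F$ is injective outside a finite set, then $X$ is simple. So (b) includes the case of that generic hypothesis, and it assumes nothing extra about the competitor $X'$. The reconstruction and characterization results of [HM1] are not treated here.

The idea is as follows. Equal Cauchy data identify $X$ with $X'$ near smooth boundary points. Continuing this identification can fail only if an interior piece of $X$ duplicates a piece at the boundary. Counting sheets shows that duplication spreads along a whole boundary circle, while the maximum principle gives an arc where it does not occur.

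The proof uses no currents, no result on the complex Plateau problem, and no information about the singularities of $F(X)$. Besides basic function theory, it needs one textbook fact [F, §4]: a proper holomorphic map to a connected Riemann surface, nonconstant on each component of its source, is a finite branched covering. In particular, such a map is biholomorphic if every point of some nonempty open set has exactly one preimage.

Recovering a manifold by continuing germs from the boundary is an idea of [LU], where the germs are Green functions. The word "simple", and the attention to boundary arcs overlapped by the interior, are borrowed from the theory of pseudoholomorphic discs [L].

## 2. Three lemmas

Let $X$ and $X'$ carry the same datum. Let $\sigma$ be the union of their exceptional sets, and call the points of $\gamma\setminus\sigma$ *regular*. We use the same letters $U,F$ on both surfaces.

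The smooth map $[df_1:df_2]:\gamma\to\mathbb{CP}^1$ is not onto. So after a linear change of coordinates in $\mathbb C^2$ we may write $F=(z,w)$, where $z|_\gamma$ is an immersion. The functions $z,w$ are meromorphic in the interior, and are finite and continuous near $\gamma$. Since $z$ is nonconstant on each component, its fibres in $\overline X$ and $\overline{X'}$ are countable, and so is its set of critical values.

Put $\Psi=(U,z,w)$, a continuous map into $\mathbb R^3\times\widehat{\mathbb C}^2$. If $\phi_1,\phi_2$ are nonconstant holomorphic maps from a connected Riemann surface into $X\sqcup X'$, then
$$U\circ\phi_1=U\circ\phi_2\quad\Longrightarrow\quad\Psi\circ\phi_1=\Psi\circ\phi_2. \tag{1}$$
To see this, apply $\partial$ and take quotients.

At a regular point $q$, the function $z$ is smooth up to the boundary, and $dz$ is complex linear and nonzero. Hence $z$ is an orientation-preserving diffeomorphism near $q$, on either surface. The image of a short arc of $\gamma$ around $q$ cuts a small disc $D$ centred at $z(q)$ into two domains. Let $D^+$ be the one on the left. We obtain local inverses of $z$,
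$$s_q:D^+\to X,\qquad s_q':D^+\to X',$$
which extend smoothly to the arc and send $z(q)$ to $q$. We call them the *half-sheets* at $q$, and shrink $D$ whenever convenient. A *sheet* over a disc $D$ is a holomorphic map $s:D\to X$ with $z\circ s=\mathrm{id}$.

**Lemma 1.** *At every regular point $q$, we have $U\circ s_q=U\circ s'_q$.*

*Proof.* The function $h=U_\ell\circ s_q-U_\ell\circ s_q'$ is real and harmonic on $D^+$. Since the data agree, $h$ and its holomorphic derivative $\partial h/\partial\zeta$ vanish on the arc. By Morera's theorem, $\partial h/\partial\zeta$ extended by zero is holomorphic on $D$, so it vanishes identically. Hence $h=0$. ∎

**Lemma 2.** *There are a regular point $q_0$ and a neighbourhood $O$ of $\Psi(q_0)$ such that each point of $O$ has at most one $\Psi$-preimage in $\overline X$ and at most one in $\overline{X'}$.*

*Proof.* We maximize $U_0$, after a Sard-type perturbation that moves the maximum off $\sigma$.

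Let $M=\max_\gamma u_0$. Since $\theta_0\neq0$, the function $U_0$ is nonconstant on each component, so $U_0<M$ at all interior points. As $z$ has finitely many poles, there is $\eta>0$ such that $z$ is finite on the compact set
$$K=\{U_0\ge M-\eta\}\subset\overline X\sqcup\overline{X'}.$$
For $a\in\mathbb C$, put $h_a=U_0+\operatorname{Re}(az)$. If $|a|\max_K|z|<\eta/2$, all maximum points of $h_a|_K$ lie in the open set $\{U_0>M-\eta\}$.

On each component, with the poles removed, $h_a$ is constant for at most one value of $a$. Discard these finitely many values. By the maximum principle, every maximum point $q$ then lies on $\gamma$. With dots denoting derivatives along $\gamma$, it satisfies $\dot u_0(q)+\operatorname{Re}(a\dot z(q))=0$. That is,
$$a=\frac{i\lambda-\dot u_0(q)}{\dot z(q)}\qquad\text{for some }\lambda\in\mathbb R .$$
The right side is a smooth map $\gamma\times\mathbb R\to\mathbb C$, so it sends $\sigma\times\mathbb R$ to a set of area zero. Choose $a$ outside this set as well, and let $q_0$ be a maximum point. Then $q_0$ is regular.

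A point with the same $\Psi$-value as $q_0$ is also a maximum point of $h_a|_K$. It therefore lies on $\gamma$, and it equals $q_0$ because $f$ is injective. Choose open neighbourhoods $N\subset\overline X$ and $N'\subset\overline{X'}$ of $q_0$ on which $z$ is injective. Take for $O$ the complement of the compact set $\Psi(\overline X\setminus N)\cup\Psi(\overline{X'}\setminus N')$. ∎

Call a regular point $q$ *covered* if some sheet $s:D\to X$ over a small disc centred at $z(q)$ satisfies
$$U\circ s=U\circ s_q\quad\text{on }D^+ .$$
The set $E$ of covered points is open in $\gamma$. By (1) and continuity, if $s$ covers $q$, then the interior point $x=s(z(q))$ satisfies
$$\Psi(x)=\Psi(q). \tag{2}$$

**Lemma 3.** *The closure of $E$ is a union of components of $\gamma$.*

*Proof.* It suffices to show that every $p\in\gamma$, regular or not, lies in an open arc $I$ in which $E$ is either dense or empty. Subtracting constants, assume $z(p)=w(p)=0$.

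*Localization.* The fibre $z^{-1}(0)\subset\overline X$ is countable, so there are arbitrarily small $r>0$ with $|w|\ne r$ on it. By compactness, $|w|\neq r$ on $z^{-1}(\Delta)$ for every sufficiently small disc $\Delta$ centred at $0$. Thus
$$W=\{x\in\overline X:\ z(x)\in\Delta,\ |w(x)|<r\}$$
is open in $\overline X$, and $z:W\to\Delta$ is proper.

Recall that $f$ is an embedding and $z|_\gamma$ is an immersion. Taking first $r$ and then $\Delta$ small, we can therefore arrange that $I=W\cap\gamma$ is an arc, mapped bijectively by $z$ onto an arc that cuts $\Delta$ into two domains. Call the left one $\Delta^+$ and the right one $\Delta^-$.

*Counting on each side.* Over each of $\Delta^\pm$, the map $z|_W$ is a finite branched covering, possibly empty. For a noncritical value $\zeta\in\Delta^\pm$, let $n(\zeta)$ be the number of **distinct** germs at $\zeta$ of the form $U\circ s$, where $s$ is a sheet with values in $W$. By the identity theorem, $n$ is locally constant. The critical values of these coverings are discrete in $\Delta^\pm$, so $n$ has a single value $n^+$ on $\Delta^+$ and a single value $n^-$ on $\Delta^-$.

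*Comparing the sides.* Let $q\in I$ be a regular point such that $z(q)$ is not a critical value of $z|_X$. Such points are dense in $I$. The fibre of $z|_W$ over $z(q)$ is compact and discrete, so it consists of $q$ and finitely many unramified interior points. By properness, over a small disc $D$ centred at $z(q)$, the set $W\cap X$ consists of the half-sheet $s_q$ and finitely many sheets $s_1,\dots,s_k$. By (2), any sheet covering $q$ is one of the $s_j$.

Now $n^-$ is the number of distinct functions among the $U\circ s_j$. The number $n^+$ counts the same functions together with $U\circ s_q$. Therefore
$$q\in E\iff n^+=n^- .$$
The condition on the right does not depend on $q$. If it holds, $E$ is dense in $I$. If it fails, the open set $E$ misses a dense subset of $I$, and so misses $I$. ∎

## 3. The isomorphism

**Proposition 4.** *If $E=\varnothing$, there is a homeomorphism $\overline X\to\overline{X'}$ that is biholomorphic on $X$ and is the identity on $\gamma$.*

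*Proof.* Consider the fibre product
$$\{(x,x')\in X\times X':\ z(x)=z(x')\}.$$
In suitable local coordinates it has equation $\xi_1^m=\xi_2^n$. So locally it is a finite union of parametrized discs meeting only at their centres, and it is a single smooth disc if $x$ is not critical for $z$. Separating the discs gives a Riemann surface $P$ with a proper holomorphic map $(\pi,\pi'):P\to X\times X'$. Both $\pi$ and $\pi'$ are nonconstant on every component.

Let $C$ be the union of the components of $P$ on which $U\circ\pi=U\circ\pi'$, and restrict $\pi,\pi'$ to $C$. By (1), $\Psi\circ\pi=\Psi\circ\pi'$. By Lemma 1 and the identity theorem, for every regular $q$,
$$C\ \text{ contains }\ \{(s_q(\zeta),s_q'(\zeta)):\zeta\in D^+\}. \tag{3}$$

**Step 1: $\pi:C\to X$ is proper.** Otherwise there are $c_j\in C$ with $\pi(c_j)\to x\in X$ and $\pi'(c_j)\to p\in\gamma$. Put $\zeta_0=z(x)=z(p)$.

Choose a coordinate disc $B$ around $x$ such that $\Delta=z(B)$ is a disc and
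$$z:B\setminus\{x\}\to\Delta\setminus\{\zeta_0\}$$
is a covering. Choose a topological half-disc neighbourhood $V$ of $p$ in $\overline{X'}$ with $z(V)\subset\Delta$. The set $V^*=(V\cap X')\setminus z^{-1}(\zeta_0)$ is connected, because only a discrete set has been removed.

Near $c_j$, for large $j$, choose a point of $C$ lying over $B\times V^*$ at which $\pi'$ is unramified. It gives a holomorphic germ $\psi=\pi\circ\pi'^{-1}$ from $V^*$ to $B\setminus\{x\}$ with
$$z\circ\psi=z,\qquad U\circ\psi=U .$$
As a local lift to a covering, $\psi$ continues analytically along every path in $V^*$. Both identities persist under continuation.

Choose a regular point $q\in V\cap\gamma$ with $z(q)\ne\zeta_0$, and a small disc $D\subset\Delta\setminus\{\zeta_0\}$ centred at $z(q)$. Continue $\psi$ into $s_q'(D^+)$. The covering is trivial over $D$, so there $\psi=s\circ z$ for some sheet $s:D\to B$. By Lemma 1,
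$$U\circ s=U\circ s_q'=U\circ s_q\quad\text{on }D^+ .$$
Thus $q\in E$, a contradiction.

**Step 2: $C$ is a graph over one component.** Take $q_0$ and $O$ from Lemma 2, and let $X_1$ be the component of $X$ adjacent to $q_0$. If $x\in X_1$ is near $q_0$, then $\Psi(x)\in O$ and $x$ is not critical for $z$. Hence $\pi^{-1}(x)$ has at most one point, and by (3) it has exactly one.

By Step 1, $\pi$ is therefore biholomorphic over $X_1$. We obtain a holomorphic map
$$\Phi=\pi'\circ\pi^{-1}:X_1\to X',\qquad \Psi\circ\Phi=\Psi .$$

**Step 3: $\Phi$ extends by the identity to $\partial X_1$.** Near a regular point $q\in\partial X_1$, (3) gives $\Phi=s_q'\circ z$. So $\Phi(x)\to q$ as $x\to q$.

Now let $p\in\partial X_1$ be arbitrary, and let $V_j$ be a decreasing basis of half-disc neighbourhoods of $p$ in $\overline{X_1}$. The cluster set
$$\bigcap_j\overline{\Phi(V_j\cap X_1)}\subset\overline{X'}$$
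is a nested intersection of compact connected sets, so it is connected. It lies in the countable fibre $z^{-1}(z(p))$, so it is a single point. It contains $p$, because regular points are dense in $\gamma$. Thus $\Phi(x)\to p$ as $x\to p$.

**Step 4: conclusion.** By Step 3, $\Phi$ maps $X_1$ properly onto a component $X_1'$ of $X'$. By Lemma 2, each point of $X_1'$ near $q_0$ has only one preimage. Hence $\Phi:X_1\to X_1'$ is biholomorphic. Its extension $\overline{X_1}\to\overline{X_1'}$ is a continuous bijection of compact spaces, and so a homeomorphism. In particular, $\partial X_1=\partial X_1'$.

Remove these two components. The remaining surfaces, if nonempty, have the same boundary, carry the same datum, and still satisfy $E=\varnothing$. Induction on the number of components finishes the proof. ∎

Step 3 also shows that the isomorphism is a diffeomorphism up to the boundary at every regular point.

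## 4. Proof of the Theorem

**(a)** Let $\gamma$ be connected, and let $X'$ carry the same datum as $X$. By Lemma 3, $E$ is empty or dense. By (2) and Lemma 2, no point near $q_0$ is covered. So $E=\varnothing$, and Proposition 4 applies.

**(b)** Suppose that a sheet $s$ covers a point $q$. Then $s(z(q))\neq q$, so $s_q(D^+)$ and $s(D^+)$ are disjoint for small $D$. The map $s\circ z$ is a biholomorphism between them that preserves $U$. Hence, if $X$ is simple, then $E=\varnothing$ and Proposition 4 applies to every $X'$ carrying the datum.

Conversely, suppose that $X$ is not simple. Then $X$ contains two coordinate discs $\{|t|<1\}$, with disjoint compact closures, on which $U$ is the same harmonic function of $t$. Slit both along the same $k\geq1$ disjoint segments in $\{|t|<1/2\}$, and glue them crosswise. This replaces the two discs by a double cover of the $t$-disc with $2k$ branch points.

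Being functions of $t$ on the new piece, $U$ remains harmonic and $F$ remains meromorphic. Nothing changes near $\gamma$, and every component still has nonempty boundary. So the new surface carries the same datum. Its Euler characteristic is $\chi(\overline X)-2k$, so different values of $k$ give non-homeomorphic surfaces. ∎

## 5. Two remarks

**Why the proof compares germs of $U$.** Even for connected $\gamma$, the surface $X$ need not be a normalization of $F(X)$. On the disc $X=\{|t-1|>1/2\}\cup\{\infty\}$, the forms
$$t^{2\ell}(t-1)^{-6}\,dt,\qquad \ell=0,1,2,$$
are holomorphic, so they equal $\partial U_\ell$ for real harmonic functions $U_\ell$. The map $F=(t^2,t^4)$ embeds the boundary circle, but $F(t)=F(-t)$ for all large $t$. Part (a) nevertheless applies.

**A test on the datum alone.** If uniqueness fails, Proposition 4 and Lemma 3 show that $E$ is dense in some component of $\gamma$. Near a point covered by a sheet $s$, the curve $f(\gamma)$ lies in the graph of the holomorphic function $w\circ s$. So uniqueness holds whenever each component of $\gamma$ contains an arc no subarc of which is mapped by $f$ into a complex curve.
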